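# Zero-Temperature Ising Dynamics Beyond P-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how hard it is to predict the ferromagnetic Ising model under single spin-flip dynamics at zero temperature. Moore showed that deciding whether a given spin can be up after $t$ steps is **P**-hard in three or more dimensions, and suggested that two dimensions might be easy.

We show that this problem is **NP**-*complete* in every dimension $d\ge2$. For $d\ge3$ we go further. Predicting the typical value of a spin at a time given in binary is **NP**-hard, even when that value is nearly certain. Deciding whether one configuration can evolve into another is **PSPACE**-*complete*.

## 1 Introduction

A local rule tells us how to simulate a system, but not what it costs to answer a question about its future. Some questions can be answered much faster than by simulation. When the rule is random, others are harder than any single run, since they concern all the runs at once.

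Consider the Ising ferromagnet on a periodic $d$-dimensional box with $V$ sites. At each step we choose a site uniformly at random and set its spin to the majority of its $2d$ neighbors, tossing a fair coin in case of a tie. This is single spin-flip dynamics at zero temperature. The energy never increases, and a flip leaves it unchanged exactly when there is a tie.

We will measure difficulty with three classes, $\mathbf{P}\subseteq\mathbf{NP}\subseteq\mathbf{PSPACE}$. These contain the problems solvable in polynomial time, those whose "yes" answers can be checked in polynomial time, and those solvable with polynomial memory. Both inclusions are believed to be strict. A problem is *hard* for a class if every problem in the class reduces to it, and *complete* if it also belongs to the class. Inside **P** lies **NC**, the class of problems with fast parallel algorithms.

Moore [11] built monotone circuits into three systems in $d\ge3$: the majority-vote cellular automaton (CA), the half-or-more CA, and the Ising dynamics above. Since planar monotone circuits can be evaluated in **NC**, he suggested that all three might be easy for $d=2$. Montealegre and Ríos-Wilson [10] recently showed that the majority-vote CA is in fact **P**-complete for $d=2$.

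Here we improve the result for Ising dynamics, lowering the dimension and raising the complexity. We prove the following.

- Moore's problem, whether a given spin is up with non-zero probability after $t$ steps, is **NP**-complete for all $d\ge2$ (Theorem 3).
- For $d\ge3$ and $t$ written in binary, it is **NP**-hard to tell whether that probability is close to 0 or close to 1 (Theorem 5).
- For $d\ge3$, deciding whether one configuration can reach another is **PSPACE**-complete (Theorem 6).

The first result also corrects Theorem 4 of [11], which calls the problem **P**-complete. The argument there proves **P**-hardness, and it gives a polynomial-time algorithm when $t\ge V$. For general $t$ there is no such algorithm unless $\mathbf P=\mathbf{NP}$.

The closest earlier work we know is by Goles and Montealegre [6]. They ask whether a site can change with non-zero probability when the majority-vote CA is updated asynchronously. They find that this is **NP**-complete for $d\ge3$, but in **NC** for $d=2$. For Ising dynamics in $d=2$, the question without a time limit is also in **NC**, by Lemma 1 below and a result of Goles et al. [5]. Ascone et al. [1] compare the complexity of possibility and probability for bootstrap percolation on graphs. Our three-dimensional constructions are designed versions of the "blinker" states studied by Olejarz et al. [12], in which some spins flip forever while the rest stay frozen.

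## 2 Ising Dynamics in Two Dimensions

The problem posed in [11] is ZERO-TEMPERATURE SINGLE SPIN-FLIP ISING DYNAMICS: given an initial configuration, a site $v$ and a time $t$, is there a non-zero probability that $v$ is up after $t$ steps?

Let $S$ be the set of sites that are initially up. If $v\in S$ the answer is yes, so assume $v\notin S$. Call a sequence of distinct sites outside $S$ *legal* if each of them has at least $d$ neighbors that are in $S$ or earlier in the sequence. The following is a timed form of Lemma 3 of [11].

**Lemma 1.** *The answer is yes if and only if some legal sequence of length at most $t$ contains $v$.*

*Proof.* Given a history in which $v$ goes up, list the sites outside $S$ in the order in which they first go up. This list is legal. Conversely, given a legal sequence, flip its sites in order until we reach $v$. Then choose $v$ at every remaining step, always breaking ties upward. □

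We also need to know that it is expensive to advance into empty space. The proof uses the folklore perimeter argument of bootstrap percolation.

**Lemma 2.** *Let $d=2$, and suppose that $z+[-r,r]^2$ contains no site of $S$. Then every legal sequence containing $z$ has length greater than $r^2/4$.*

*Proof.* For $1\le j\le r$, let $R_j$ consist of the sites of the sequence at max-norm distance exactly $j$ from $z$. Starting with $R_j$, add the sites of the sequence at distance less than $j$, in order. Each has two neighbors already present, so the perimeter never increases. It therefore ends up at most $4|R_j|$.

Following earlier neighbors back from $z$ gives a path to $R_j$. This path meets $j+1$ rows or $j+1$ columns, so the final perimeter is at least $2(j+1)$. Hence $|R_j|\ge(j+1)/2$, and summing over $j$ proves the lemma. □

**Theorem 3.** ZERO-TEMPERATURE SINGLE SPIN-FLIP ISING DYNAMICS *is* **NP**-*complete for* $d\ge2$.

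*Proof.* A legal sequence has at most $V$ sites, so the problem is in **NP** by Lemma 1. For hardness we start with $d=2$. We reduce from PLANAR VERTEX COVER [4]: does a connected planar graph $G$ have a set of at most $k$ vertices touching every edge?

*A planar circuit.* Put an input at each vertex of $G$, and run wires from it to the midpoints of its edges. We will compute the AND of $u\vee w$ over all edges $uw$ without crossing any wires.

Choose a rooted spanning tree of the dual graph. Inside each face, take the AND of all the signals that enter that face. At an edge $uw$ not crossed by the tree, send $u\vee w$ into either adjacent face. At an edge $uw$ separating a face from its parent, take the child's signal $A$, split it in two, and send
$$(A\wedge u)\vee(A\wedge w)$$
into the parent. If no signal enters the child, just send $u\vee w$. This circuit is planar, and the signal of the root face is true exactly when the true inputs form a vertex cover.

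*Bars.* We redraw the circuit with horizontal and vertical segments, called *bars*, whose ends are grid points. Bars meet only at *joints*, with at most one joint at each grid point. There are three kinds.

- At a *tee*, one bar, the child, ends at an interior point of a perpendicular bar, the parent.
- At a *gate*, three bars end. Two perpendicular ones are the inputs, and the third, collinear with one of them, is the output.
- At a *source*, a single bar ends. We call it the output of the source.

The far end of an output bar must be either free or an input of a gate. A bar is *active* if it is the output of a true source, the child of an active parent, or the output of a gate whose inputs are both active.

Gates compute AND. A bar with two children is a fan-out, and a bar that is a child at both ends computes OR. To bend a wire, we let it overshoot by one unit and continue along a child.

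To lay out the circuit, take a planar grid drawing of it [13] and refine the grid by a constant factor. Near each node, lead the three wires around to the corresponding arrangement of bars, or to its mirror image. The resulting diagram has a final bar that is active exactly when the true sources form a vertex cover.

*Spins.* Let $N\ge\max(10,k)$ be at least the total length of the bars, and put
$$g=N^4,\qquad r=N^5,\qquad L=4r .$$
Magnify the diagram by $L$ and place it in a torus with a margin of width $L$. Each bar becomes a line of up spins in a background of down spins.

Shorten each bar by 3 sites at every end where it is the child of a tee, an input of a gate, or the output of a source. Figure 1 shows the result.

```
. . . . . # . . . . .      . . . . . # . . . . .
. . . . . # . . . . .      . . . . . # . . . . .
. . . . . . . . . . .      . . . . . . . . . . .
. . . . . . . . . . .      . . . . . . . . . . .
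# # # # # # # # # # #      # # # . . # # # # # #
```

**Fig. 1.** A tee and a gate, with up spins marked #. The origin is the middle site of the bottom row. The gate's inputs come from the west and north.

At a source, choose coordinates with the joint at the origin and the bar heading north from $(0,3)$. Add up spins along the west and south sides of the square $[-g-1,2]^2$.

Let $v$ be a site beside the final bar, midway between two grid points, and let
$$t=k(g+3)^2+5NL .$$
Since $k\le N$ and $N\ge10$, we have
$$t<(k+1)(g-2)^2\qquad\text{and}\qquad t<r^2/4. \tag{1}$$

*A small cover gives a short sequence.* Call a bar *lit* if the two rows on each side of it are up along its whole length. Suppose the five sites lying across the bar just behind one end are up. Then we can grow the four rows from that end, inner rows first, using four flips per unit length.

A lit parent supplies these five sites to each of its children. At a source, filling $[-g,2]^2$ from its southwest corner supplies them, and this takes $(g+3)^2$ flips. At a gate with both inputs lit, the square $[-2,2]^2$ can be filled from the corner between the inputs, in at most 25 flips. The rows along the output then grow from this square.

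Given a cover of size at most $k$, we can therefore light every active bar, and so reach $v$, within
$$k(g+3)^2+4NL+25N\le t$$
flips.

*A short sequence gives a small cover.* Let $F$ be a legal sequence of length at most $t$ that contains $v$. Call a source true if $F$ contains its entire square $[-g,-3]^2$. By (1), at most $k$ sources are true. We will show that the final bar is then active.

Build a set $Z\supseteq S$ by adding the following to $S$.

- For each active bar, add the $r$ rows on each side of it, along its shortened length.
- At each true source, and at each gate with two active inputs, add the square $[-r,r]^2$.
- At each false source, choose a site $(i,j)\in[-g,-3]^2$ that is not in $F$. Add the sites $(x,y)\in[-g-1,2]^2$ with $x<i$ or $y<j$.

Which sites outside $Z$ have two neighbors in $Z$? Every site, together with its neighbors, lies within max-norm distance $2r+1$ of a grid point. In that range $Z$ depends only on the bars at that grid point, so there are five cases.

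1. At a true source, or where there is no joint, $Z$ is a rectangle or is empty. There are no such sites.
2. At a tee with an inactive parent, $Z$ consists of the line $y=0$ and a rectangle in $y\ge3$. There are no such sites.
3. At a gate with at most one active input, the output is inactive. In the coordinates of Figure 1, the west input lies in $x\le-3$, the north input lies in $y\ge3$, and at most one of them has been thickened. The three rectangles are at lattice distance at least 3 from each other, so there are no such sites.
4. At a false source, the bar is inactive and at distance at least 4 from the rest. The only such site is $(i,j)$.
5. At a tee with an active parent, or a gate with two active inputs, $Z$ is a T with arms of width $2r+1$. The only such sites are its two inner corners, $(\pm(r+1),r+1)$.

If $F$ ever left $Z$, its first site outside $Z$ would be one of these. The sites in case 4 are not in $F$, by our choice. Those in case 5 have no site of $S$ within max-norm distance $r$, so they are not in $F$ by Lemma 2 and (1). Hence $F\subseteq Z$. But $v\in Z$ only if the final bar is active, so the true sources form a vertex cover.

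*Higher dimensions.* Write sites as $(x,y,w)$, where $w$ has $d-2$ coordinates, each with period at least 5. Put the pattern above in the plane $w=0$. Make the planes $w=-e_1,\dots,-e_{d-2}$ up, where the $e_i$ are the unit vectors, and make everything else down.

A down site with $w\ne0$ has at most two neighbors in these $d-1$ planes, and $2<d$. So no legal sequence leaves the plane $w=0$. Each site in that plane has exactly $d-2$ up neighbors outside it, so the legal sequences are the same as before. □

## 3 Networks in Three Dimensions

Lemma 1 let us ignore all downward flips. Our other two problems allow no such shortcut, so we need machinery that survives every possible history.

A *network* is a planar graph with a threshold $\theta$ at each vertex. When a vertex is chosen, it is set up if more than $\theta$ of its neighbors are up, and down if fewer than $\theta$ are. If exactly $\theta$ are up, it is set by a fair coin. We allow the following kinds of vertex.

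| kind | degree | $\theta$ |
|---|---|---|
| plain | 2 | 1 |
| fork | 3 | 1 |
| join | 3 | 2 |
| head | 1 | 0 |
| tail | 1 | 1 |
| member of an exclusive pair | 2 | 0 |
| member of a covering pair | 2 | 2 |

A *pair* consists of two adjacent vertices of the same kind.

Call the lattice lines where $x$ or $y$ is a multiple of 21 *streets*. They consist of intersections joined by *segments* of 20 sites, and they enclose $20\times20$ *blocks*. A *layout* is a drawing of a network along the streets, with its edges subdivided by plain vertices, that satisfies three conditions.

- Forks and joins are at intersections, and each pair occupies the two middle sites of a segment.
- Each head or tail is the sixth site of a segment, counting from an intersection in the network.
- A segment that is not entirely in the network has at most one of its two intersections in the network.

We can find a layout in polynomial time by refining a planar grid drawing [13].

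**Lemma 4.** *For $d\ge3$, any layout can be placed in the Ising lattice, in polynomial time, so that the spins outside it never change and the spins in it obey the network's rule.*

*Proof.* We first color the sites of the plane outside the layout up or down, so that each network site has exactly $2-\theta$ up-colored neighbors.

Take both periods to be multiples of 42, and color the blocks like a checkerboard. A site in a segment then has one up block and one down block beside it, as a plain vertex requires. Color the unused street sites up, and then make three adjustments.

- At an intersection in the network, recolor the first six sites of each unused segment. A plain vertex gets one such run of each color, a fork gets an up run, and a join gets a down run.
- Beyond a tail, color the next six sites down. Beyond a head, they remain up.
- Beside an exclusive pair, recolor the adjacent $2\times2$ square of the down block up. Beside a covering pair, recolor the adjacent square of the up block down. Call these squares *notches*.

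Every colored site now has at least two neighbors of its own color. If it has only two, it is the corner of a $2\times2$ square of that color. We call such a square a *rod*.

We claim that distinct rods of the same color are at lattice distance at least 3. Rods occur only at the corners of blocks, at the ends of runs, and in or beside notches. Runs have length at least six, so the rods at the two ends of a run are at distance at least 3. The two rods beside a notch are at distance 3.

At an intersection in the network, blocks of the same color are diagonally opposite, and their corners are at distance 4. A corner moves one step closer when a run of its own color lies beside it. At most one run there has that color, so the distance is still at least 3. At any other intersection, the up blocks have no corner and the down corners are at distance 4. All other rods of the same color are farther apart, which proves the claim.

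Now let $d=3$, and put this pattern in the layer $z=0$. In the layers $z=1,2$, make the spins up exactly over the up rods. In the layers $z=-1,-2$, make them down exactly under the down rods. Give $z$ period 5. Each site outside the network then has at least four like neighbors outside the network:

- A site in the column through a rod has two in its layer and two in its column.
- Any other colored site at $z=0$ has three in its layer, and a fourth below it if it is up or above it if it is down.
- Any other site at $z=1,2$ is down. By the claim, it has at most one up neighbor in its layer. So it has three down neighbors there, and a fourth in the other of these two layers. The case $z=-1,-2$ is symmetric.

Four out of six is a strict majority, so none of these spins ever flips. A network site has a down spin above it and an up spin below it, so it is tied exactly when $\theta$ of its network neighbors are up.

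To add a dimension we proceed as in [11], placing two all-up copies of the lattice on one side and two all-down copies on the other. Each old site gains one neighbor of each sign, and each new site has at most one unlike neighbor. □

## 4 Typical Behavior

An event of non-zero probability may be far too rare to observe. We now ask what actually happens. Define TYPICAL SPIN as follows: given a configuration, a site $v$, and a time $t$ in binary, decide whether the probability that $v$ is up after $t$ steps is above $0.99$ or below $0.01$. We are promised that one of these holds.

We will reduce from a problem about barriers. In a graph with positive integer edge weights, let $\operatorname{cut}(X)$ be the total weight of the edges leaving a vertex set $X$. The *cutwidth* is the minimum, over all orderings of the vertices, of the largest cut of an initial segment. Deciding whether the cutwidth is at most $k$ is **NP**-complete for trees with polynomially bounded weights [9].

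Cutwidth is known to bound the relaxation time of Ising dynamics at positive temperature [2]. Our energy will be constant, and we will build the barriers out of entropy instead.

**Theorem 5.** TYPICAL SPIN *is* **NP**-*hard for* $d\ge3$.

*Proof.* Consider a network without pairs whose edges are directed acyclically, so that each vertex has exactly $\theta$ predecessors. An *ideal* is a set containing all the predecessors of its members.

Suppose the up spins form an ideal. A down vertex then has at most $\theta$ up neighbors, with equality just when its predecessors are all up. An up vertex has at least $\theta$, with equality just when its successors are all down. So each single flip that gives another ideal has probability $1/(2V)$, and no other flip occurs. This Markov chain is symmetric, and it stays put with probability at least $1/2$. Its stationary distribution is uniform on the ideals.

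*The network.* Take a weighted tree, let $n$ be its number of vertices plus its total weight, and assume $1\le k\le n$. We may assume that $n$ is large. Put $m=4n^2$, and write $\deg u$ for the total weight of the edges at $u$.

The network will consist of a *skeleton* and many *teeth*, each a chain of six sites. A *down-tooth* starts at a head and enters the skeleton at a join. An *up-tooth* leaves the skeleton at a fork and ends at a tail. We call this join or fork the tooth's *root*.

For each vertex $u$ of the tree, a wire starts at a head and passes, in order, the roots of $nm$ down-teeth, a marked site $x_u$, and the roots of $(n-\deg u)m$ up-teeth. It then forks into one wire for each edge at $u$. For an edge of weight $w$, its two wires meet at a join. From there a wire passes the roots of $2wm$ up-teeth and ends at a tail. Finally, one vertex $u_0$ gets $m/4$ extra up-teeth just after its marked site.

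To lay this out, draw the skeleton, magnify it, and attach the teeth at consecutive intersections. Lemma 4 then gives a lattice whose volume $V$ is polynomial in $n$. We start with the whole network down, and set
$$v=x_{u_0},\qquad t=7^{\,m(k+n+1/2)} .$$

*Free energy.* Let $J$ be the set of up spins in the skeleton, and let $X$ be the set of $u$ with $x_u\in J$. The skeleton consists of $\mathcal O(n)$ directed paths. The number of possible $J$ is therefore
$$K\le(V+1)^{\mathcal O(n)}=7^{o(m)} .$$

Given $J$, a tooth has seven possible states if it is an up-tooth with its root up, or a down-tooth with its root down. Otherwise it has just one. So the number of ideals with skeleton $J$ is proportional to $7^{-f(J)}$, where
$$f(J)=\#\{\text{roots of down-teeth in }J\}-\#\{\text{roots of up-teeth in }J\}.$$

Each $u\in X$ contributes $nm$ to the first count. Apart from the extra teeth, the second count is at most $(n-\deg u)m$ for each $u\in X$, plus $2wm$ for each edge of weight $w$ inside $X$. Hence
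$$f(J)\ge m\operatorname{cut}(X)-\tfrac m4\,[u_0\in X], \tag{2}$$
where the bracket is 1 if $u_0\in X$ and 0 otherwise. Just after $x_u$ has gone up, none of the sites after it is up, so
$$f(J)\ge m\big(\operatorname{cut}(X\setminus\{u\})+n\big)-\tfrac m4 . \tag{3}$$
The empty skeleton has $f=0$, and the full skeleton $J^*$ has $f=-m/4$.

*Cutwidth at most $k$.* Take the vertices in an optimal order. For each $u$, raise its wire as far as $x_u$, and then raise every skeleton site that this makes available. After each vertex, (2) holds with equality, and in between $f$ rises by at most $nm$. We get a sequence $\emptyset=J_0\subset J_1\subset\dots\subset J^*$ that adds one site at a time and has $f(J_i)\le m(k+n)$.

From any $J$ we can reach $J^*$ through the sets $J\cup J_i$. Since $f$ is additive and $f\ge-m/4$,
$$f(J\cup J_i)=f(J)+f(J_i)-f(J\cap J_i)\le f(J)+\Gamma,\qquad \Gamma=m(k+n+\tfrac14).$$

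We now use the decomposition theorem of Jerrum et al. [8, Theorem 1]. Partition the states of a reversible chain that stays put with probability at least $1/2$. Suppose that the chain projected onto the parts has spectral gap $\bar\lambda$, and that the chain restricted to each part has gap at least $\lambda_0$, where $\lambda_0\le1$. The theorem implies that the whole chain has gap at least $\bar\lambda\lambda_0/4$.

We partition by $J$. Each restricted chain is a product of walks on paths of seven states, so $\lambda_0=\Omega(1/V)$.

The projected chain has stationary distribution $\pi(J)\propto7^{-f(J)}$. It moves to each adjacent $J'$ with probability at least $1/(14V)$, since at most one tooth must be in a particular state. Let $\mathcal D$ be its Dirichlet form. The path from $J$ to $J^*$ has at most $V$ steps, and $\pi(J)\le7^\Gamma\pi(J')$ for every $J'$ on it. By Cauchy–Schwarz, every function $\phi$ satisfies
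$$\operatorname{Var}\phi\le\sum_J\pi(J)\big(\phi(J)-\phi(J^*)\big)^2\le K\cdot V\cdot7^\Gamma\cdot14V\cdot\mathcal D(\phi).$$
So the whole chain has gap $\lambda\ge7^{-\Gamma-o(m)}$, and $\lambda t\ge7^{m/4-o(m)}$. At time $t$ its distance from stationarity is at most $2^{V/2}e^{-\lambda t}=o(1)$.

When $v$ is down, (2) gives $f\ge0$, whereas $f(J^*)=-m/4$. So $v$ is down with stationary probability at most $K7^{-m/4}=o(1)$. Thus $v$ is up at time $t$ with probability $1-o(1)$.

*Cutwidth greater than $k$.* We first show that any history which makes $X$ the whole tree passes through a state with
$$f\ge m(k+n+\tfrac34). \tag{4}$$
List the values of $X$ just before each marked site goes up, followed by the whole tree. This sequence $X_0,\dots,X_q$ starts with $\emptyset$ and gains at most one vertex per step, although it may lose vertices. By (3), it is enough to show that some $X_i$ has cut greater than $k$.

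Suppose not. We use the uncrossing argument of Bienstock and Seymour [3]. Among all such sequences of this length with all cuts at most $k$, minimize first $\sum\operatorname{cut}(X_i)$ and then $\sum|X_i|$.

Suppose that $X_{i-1}\not\subseteq X_i$. Replacing $X_i$ by $X_{i-1}\cup X_i$ still gains at most one vertex per step, so by minimality $\operatorname{cut}(X_{i-1}\cup X_i)\ge\operatorname{cut}(X_i)$. Since cuts are submodular, it follows that $\operatorname{cut}(X_{i-1}\cap X_i)\le\operatorname{cut}(X_{i-1})$. Replacing $X_{i-1}$ by this intersection then contradicts minimality. So the sets are nested and give an ordering of width at most $k$. This contradiction proves (4).

If two copies of the dynamics use the same sites and coins, a copy whose up spins contain those of the other keeps this property. So we can only increase the probability that $v$ is up by starting from the uniform distribution on the ideals with $J=\emptyset$. Because the chain is symmetric, no state ever has higher probability than these starting states do. At every time, therefore, the skeleton equals $J$ with probability at most $7^{-f(J)}$.

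If $v$ is up at time $t$, there are two possibilities. Either $X$ is a non-empty proper subset of the tree, so that $f\ge3m/4$ by (2), or the history has passed through a state satisfying (4). The total probability is at most
$$K\,7^{-3m/4}+(t+1)K\,7^{-m(k+n+3/4)}=7^{-m/4+o(m)}=o(1).$$
This completes the proof. □

## 5 Reaching a Configuration

Define ISING REACHABILITY as follows: given configurations $\sigma$ and $\tau$, is there a non-zero probability that the dynamics started at $\sigma$ ever visits $\tau$?

We will use the constraint logic of Hearn and Demaine [7]. This is played on a simple planar graph of degree 3, whose edges are oriented. An OR vertex is satisfied if at least one edge points into it. An AND vertex has one heavy edge and two light edges, and is satisfied if the heavy edge, or both light edges, point into it. A move reverses one edge and must leave every vertex satisfied. Deciding whether one satisfying orientation can be changed into another is **PSPACE**-complete [7].

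**Theorem 6.** ISING REACHABILITY *is* **PSPACE**-*complete for* $d\ge3$.

*Proof.* We can guess a history one flip at a time in polynomial space, so the problem is in **PSPACE** by Savitch's theorem. For hardness we use Lemma 4, with $\sigma$ and $\tau$ of equal energy. Only flips at ties can then occur on the way from one to the other.

*Pieces.* Call the members of exclusive pairs *inlets*, and those of covering pairs *outlets*. An inlet is tied just when both its neighbors are down, and an outlet just when both are up. A plain vertex or a fork is tied just when exactly one neighbor is up.

Removing the bond inside each pair will break our network into three kinds of *piece*, each directed from inlets to outlets. A *line* connects an inlet to an outlet. A *splitter* connects an inlet, through a fork, to two outlets. A *selector* connects two inlets, through a fork, to one outlet. Selectors play a role similar to the protected OR vertices of [7].

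Call a configuration *good* if no exclusive pair is both up, no covering pair is both down, and each piece has one of the following forms.

- **(a)** In a line or splitter, the up spins form an ideal.
- **(b)** In a selector whose fork is down, the output arm is down, and the up spins of each input arm form an initial segment.
- **(c)** In a selector whose fork is up, one input arm is entirely up. The down spins of the other form a non-empty interval, and the up spins of the output arm form an initial segment.

Flips at ties preserve goodness. An inlet can rise only when its partner is down, and an outlet can fall only when its partner is up, so the conditions on pairs are preserved. Form (a) is preserved as in the proof of Theorem 5.

In a selector, flips in the arms only move the ends of the segments and of the interval. In form (c), the arm that is entirely up cannot change. The interval in the other arm cannot disappear, since its last site would be a plain vertex with two up neighbors or an inlet with an up neighbor. The fork flips just when one input arm is entirely up and its other two neighbors are down, and this exchanges (b) and (c).

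All good configurations have the same energy. The bond in an exclusive pair that is not both up is unsatisfied exactly when one inlet is up. So, up to a constant, it has the same energy as if each inlet were attached to its own fixed down spin. In the same way, we can treat each outlet as attached to a fixed up spin. The energy is then a constant plus a sum over pieces.

Each isolated piece can be turned entirely down by flips at ties, so its energy does not depend on its state. For forms (a) and (b), lower the spins from last to first. For (c), first lower the output arm, extend the down interval to the fork, and lower the fork.

Note also that in a good configuration, an outlet is up only if some inlet of its piece is up.

*Vertices.* Replace each edge of the constraint graph by an exclusive pair, giving one inlet to each endpoint. A vertex *holds* an edge if its inlet for that edge is up. No edge can be held by both endpoints.

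At an AND vertex, the heavy edge's inlet starts a splitter, and each light edge's inlet starts a line. Pair each outlet of the splitter with the outlet of one line. If the heavy edge is not held, both outlets of the splitter are down, so both light edges are held.

At an OR vertex with edges $a,b,c$, the inlet for $b$ starts a splitter. Pair each of its outlets with the outlet of a new line, and pair the inlets of these lines with new inlets $b_1$ and $b_2$. If $b_i$ is up, its line is entirely down, so the corresponding outlet of the splitter is up and $b$ is held.

Now add a selector $S_1$ with inlets $a$ and $b_1$, and a selector $S_2$ with inlets $b_2$ and $c$, and pair their outlets. One of these outlets is up, so at least one of $a,b,c$ is held. This gadget is a cycle with three outward arms, so the network is planar.

Thus in every good configuration, the edges that a vertex holds are enough to satisfy it.

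*Standard states.* An AND vertex has two standard states: the splitter is up and the lines are down, or the reverse. We switch between them by raising the pieces that are down, and then lowering the others.

Say that a selector is *on through* an inlet if that input arm, the fork and the output arm are up, and the other arm is down. Say that it is *off* if it is entirely down. A selector can be turned on through any inlet whose partner is down, and turned off again, while the other selector stays on. Say that $b$ is *enabled* if the splitter is up and both lines are down, and *disabled* in the reverse case. We enable $b$ by raising the splitter and then lowering the lines.

An OR vertex has three standard states, each holding one edge.

- State $a$: $S_1$ is on through $a$, $S_2$ is off, and $b$ is disabled.
- State $b$: $S_1$ is on through $b_1$, $S_2$ is off, and $b$ is enabled.
- State $c$: $S_2$ is on through $c$, $S_1$ is off, and $b$ is disabled.

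To go from $a$ to $c$, turn $S_2$ on through $c$ and turn $S_1$ off. To go from $c$ to $b$, enable $b$, turn $S_1$ on through $b_1$, and turn $S_2$ off. To go from $a$ to $b$, enable $b$, turn $S_2$ on through $b_2$, turn $S_1$ off, turn it on through $b_1$, and turn $S_2$ off.

Flips at ties are reversible. So a vertex can pass between any two of its standard states, provided that its neighbors hold none of the edges used by those two states.

*The reduction.* For the initial orientation, choose at each vertex a standard state that holds only edges pointing into it. This defines $\sigma$, and we define $\tau$ in the same way from the target orientation. Both are good, so they have equal energy.

Suppose a sequence of moves leads to the target. Before each move, switch the vertex that is about to lose the edge to a standard state that uses only its other incoming edges. At the end, switch every vertex to its state in $\tau$. This is a history from $\sigma$ to $\tau$.

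Conversely, take a history from $\sigma$ to $\tau$. All its configurations are good. Starting from the initial orientation, whenever a vertex takes hold of an edge that points away from it, reverse that edge. Held edges then always point into their holders, so every vertex stays satisfied.

At the end, our orientation agrees with the target on all held edges. These satisfy every vertex, so the remaining edges can be reversed one at a time to match the target. □

## 6 Discussion and Conclusion

We have shown that Moore's prediction problem for zero-temperature Ising dynamics is **NP**-complete in two or more dimensions. The planarity that makes monotone circuits easy to evaluate does not help here, because the time limit asks for the cheapest way to satisfy a circuit. That limit is essential: for $t\ge V$ the problem is in **NC** for $d=2$ [5], and is **P**-complete for $d\ge3$ [11].

In three dimensions the hardness goes beyond rare events. Explicit simulation samples the state at time $t$ with about $t$ updates. By Theorem 5, no randomized algorithm can do this, even approximately, in time polynomial in $V$ and $\log t$, unless every problem in **NP** has a randomized polynomial-time algorithm. Both this result and Theorem 6 hold in a periodic slab only five sites thick. All our results concern specially prepared initial conditions, and they say nothing about a quench from a random state.

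Several questions remain. Lemma 4 uses the third dimension to keep corners frozen, and we do not know the complexity of TYPICAL SPIN or ISING REACHABILITY for $d=2$. We also have not settled the last of Moore's three systems, the half-or-more CA in two dimensions.
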